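\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\mn}{\mathfrak n}
\newcommand{\mz}{\mathfrak z}
\newcommand{\mv}{\mathfrak v}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title[Killing $2$- and $3$-forms on nilmanifolds]{Killing $2$- and $3$-forms on $2$-step nilmanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of del Barco and Moroianu on left-invariant Killing $2$-forms and $3$-forms on simply connected $2$-step nilpotent Riemannian Lie groups. These forms split along the de Rham decomposition. A non-flat irreducible factor contributes a line of Killing $2$-forms if it has a bi-invariant orthogonal complex structure, a line of Killing $3$-forms if it is naturally reductive, and nothing otherwise. In both degrees we extract from the Killing equation an endomorphism commuting with the adjoint representation, and conclude by one lemma of Schur type.
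\end{abstract}

\maketitle

\section{Introduction}

A differential form $\alpha$ on a Riemannian manifold is a Killing form if the tensor $\nabla\alpha$ is alternating. The notion goes back to Yano \cite{Ya}, and in degree one it is dual to that of a Killing vector field. Standard non-parallel examples are the fundamental $2$-form of a strict nearly K\"ahler manifold and the torsion $3$-form of a non-symmetric naturally reductive space. We refer to \cite{Se} for the general theory.

For left-invariant forms on a Riemannian Lie group, the Killing equation is a linear system on the Lie algebra. On $2$-step nilpotent groups, Barberis, Dotti and Santill\'an \cite{BDS} wrote this system down in degree $2$, and Andrada and Dotti \cite{AD} related its solutions to complex Lie groups. The complete answer in degrees $2$ and $3$ is due to del Barco and Moroianu \cite[Theorems 4.11 and 5.11]{dBM}. For a simply connected group $(N,g)$ and $k=2,3$, they proved that every left-invariant Killing $k$-form is a sum of such forms on the de Rham factors, and that these forms make up a space of dimension
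\[
\binom dk+r_k .
\]
Here $d$ is the dimension of the Euclidean factor. Among the remaining factors, $r_2$ counts those with a bi-invariant orthogonal complex structure, and $r_3$ those which are naturally reductive.

Parts of this result were later generalized. The splitting holds in every degree up to parallel forms \cite{dBMh}, and Der\'e \cite{De} counted the bi-invariant orthogonal complex structures on any metric Lie algebra without abelian factor. The longest part of \cite{dBM} is the case $k=3$. It requires separate reductions for the flat factor and for products, and a linear algebra result on families of skew-symmetric matrices \cite[Proposition 5.4]{dBM}, which is invoked again in \cite{dBMc}.

The purpose of this note is to reprove both theorems (Theorems \ref{t2} and \ref{t3} below) without these steps. Write the Lie algebra as $\mv\oplus\mz$, with $\mz$ the center. The bracket and a Killing $3$-form each attach to $z\in\mz$ a skew-symmetric endomorphism of $\mv$, denoted by $j_z$ and $\beta_z$ respectively. Computing one component of $\nabla\alpha$ in two ways gives
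\[
\beta_zj_{z'}=j_z\beta_{z'} .
\]
It follows at once that $\beta_z=Sj_z$ for a symmetric endomorphism $S$, and one more component of $\nabla\alpha$ shows that the eigenspaces of $S$ generate orthogonal ideals. This yields the splitting and the bound on the dimension together.

Apart from standard facts on the Levi-Civita connection and the de Rham decomposition, the only result we quote is Gordon's criterion for natural reductivity \cite{Go}. As in \cite{dBM}, it serves only to translate the final algebraic condition into geometric terms.

\section{Preliminaries: geometry of $2$-step nilpotent Lie groups}

In this section we fix the notation, recall the algebraic form of the de Rham decomposition, and prove the lemma which is used in both degrees.

Throughout, $N$ is a simply connected Lie group with a left-invariant Riemannian metric $g=\la\cdot,\cdot\ra$, whose Lie algebra $\mn$ satisfies $0\ne[\mn,\mn]\subset\mz$, where $\mz$ is the center. We put $\mv=\mz^\perp$. \emph{The letters $x,y$ always denote vectors of $\mv$, and $z$ a vector of $\mz$}, with or without primes or indices. Define $j_z\in\so(\mv)$ by
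\[
\la j_zx,y\ra=\la z,[x,y]\ra .
\]
Koszul's formula gives the Levi-Civita connection on left-invariant vector fields (see \cite{Eb}):
\begin{equation}\label{nabla}
2\nabla_xy=[x,y],\qquad 2\nabla_xz=2\nabla_zx=-j_zx,\qquad \nabla_zz'=0 .
\end{equation}
A vector of $\mv$ orthogonal to every $j_zx$ is central, hence zero. Thus
\begin{equation}\label{span}
\mv=\mathrm{span}\{j_zx\ |\ z\in\mz,\ x\in\mv\}.
\end{equation}

\begin{defi}
An endomorphism $A$ of $\mn$ is \emph{bi-invariant} if $A[u,w]=[Au,w]$ for all $u,w\in\mn$, or equivalently $A[u,w]=[u,Aw]$ for all $u,w\in\mn$. A \emph{bi-invariant orthogonal complex structure} is a skew-symmetric bi-invariant endomorphism with square $-\Id$.
\end{defi}

The bi-invariant endomorphisms form an associative algebra, the centroid of $\mn$, and their eigenspaces are ideals. A metric Lie algebra is \emph{irreducible} if it is not an orthogonal sum of two non-zero ideals.

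Let $N=N_0\times N_1\times\dots\times N_q$ be the de Rham decomposition through the identity $e$, with Euclidean factor $N_0$, and put $\mn_i=T_eN_i$. The following fact is known \cite[Corollary A.4]{dBMs}, \cite[Theorem 2.4]{dBMh}. We include a proof for completeness.

\begin{pro}\label{dR}
Each $\mn_i$ is an ideal and $N_i$ is the corresponding subgroup. The ideal $\mn_0$ is abelian, while $\mn_1,\dots,\mn_q$ are non-abelian and irreducible.
\end{pro}

\begin{proof}
A connected group of isometries preserves each de Rham distribution \cite[Ch.~VI, Theorem 3.5]{KN}. These parallel distributions are therefore left-invariant, so $N_i$ is a subgroup and the orthogonal projection $P$ onto $\mn_i$ commutes with every $\nabla_u$. In particular $P$ preserves $\sum_z\nabla_z\mn=\mv$, hence also $\mz$, and $P[x,y]=2\nabla_xPy=[x,Py]$. So $P$ is bi-invariant and $\mn_i$ is an ideal. By \eqref{nabla} the curvature satisfies $R(x,z)z=-\frac14j_z^2x$, so $N_i$ is flat exactly when $\mn_i$ is abelian. Finally, an orthogonal splitting of $\mn_i$ into ideals makes $N_i$ a Riemannian product.
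\end{proof}

Consequently $\mn_i=\mv_i\oplus\mz_i$, where $\mv_i=\mv\cap\mn_i$ and $\mz_i=\mz\cap\mn_i$. We have $\mv_0=0$. For $i\ge1$ we have $\mz_i=[\mv_i,\mv_i]$, since the orthogonal complement of $[\mv_i,\mv_i]$ in $\mz_i$ would otherwise split off from $\mn_i$. For $z\in\mz_i$, the map $j_z$ preserves $\mv_i$ and vanishes on the other $\mv_l$.

\begin{lm}\label{schur}
A symmetric or skew-symmetric bi-invariant endomorphism $A$ preserves $\mv$, $\mz$ and each $\mn_i$. If $A$ is symmetric, it acts as a scalar on each of $\mn_1,\dots,\mn_q$.
\end{lm}

\begin{proof}
Since $[Az,u]=A[z,u]=0$, the map $A$ preserves $\mz$, hence also $\mv$. Let $i\ge1$ and $x\in\mv_i$. For $l\ne i$ we have $[Ax,\mn_l]=A[x,\mn_l]=0$, so the $\mv_l$-component of $Ax$ is central, and thus zero. Hence $A\mv_i\subset\mv_i$ and $A\mz_i=[A\mv_i,\mv_i]\subset\mz_i$. So $A$ preserves $\mn_1,\dots,\mn_q$, and with them their orthogonal complement $\mn_0$. If $A$ is symmetric, its eigenspaces split $\mn_i$ into orthogonal ideals, so there is only one when $i\ge1$.
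\end{proof}

\section{Killing forms on $2$-step nilpotent Lie groups}

In this section we write the Killing equation on the Lie algebra and show that, in degrees $2$ and $3$, only a few of its components matter.

We identify left-invariant $k$-forms with elements of $\Lambda^k\mn^*$, so that
\begin{align*}
(\nabla_u\alpha)(u_1,\dots,u_k)&=-\sum_a\alpha(u_1,\dots,\nabla_uu_a,\dots,u_k),\\
\dd\alpha(u_0,\dots,u_k)&=\sum_{a<b}(-1)^{a+b}\alpha([u_a,u_b],u_0,\dots,\widehat{u_a},\dots,\widehat{u_b},\dots,u_k).
\end{align*}

\begin{defi}
A form $\alpha\in\Lambda^k\mn^*$ is \emph{Killing} if $\nabla\alpha$ is alternating or, equivalently, if
\begin{equation}\label{kill}
(\nabla_{u_0}\alpha)(u_1,\dots,u_k)=\tfrac1{k+1}\,\dd\alpha(u_0,\dots,u_k)
\end{equation}
for all $u_0,\dots,u_k\in\mn$. The space of these forms is denoted by $\K^k(N,g)$.
\end{defi}

If $\alpha_i\in\Lambda^k\mn_i^*$, then $\nabla\alpha_i\in\mn_i^*\otimes\Lambda^k\mn_i^*$. Hence $\sum_i\alpha_i$ is Killing if and only if each $\alpha_i$ is Killing on $N_i$. Every element of $\Lambda^k\mn_0^*$ is parallel, and so Killing.

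We call a form \emph{even} if it vanishes whenever an odd number of its arguments lie in $\mv$ and the others lie in $\mz$.

\begin{pro}\label{even}
Every Killing form of degree $k=2$ or $k=3$ is even.
\end{pro}

\begin{proof}
The form $\dd\alpha$ vanishes when at most one argument is non-central, so
\[
0=2(\nabla_z\alpha)(x,z_1,\dots,z_{k-1})=\alpha(j_zx,z_1,\dots,z_{k-1}).
\]
By \eqref{span}, $\alpha$ vanishes when exactly one argument lies in $\mv$. This settles $k=2$. For $k=3$, it shows that all terms containing a bracket drop out of $\dd\alpha(x,z,y,y')$ and of $(\nabla_x\alpha)(z,y,y')$. What remains of \eqref{kill} is $\alpha(j_zx,y,y')=0$, and \eqref{span} applies again.
\end{proof}

For an even form $\alpha$, \eqref{nabla} shows that both sides of \eqref{kill} vanish if the number of arguments in $\mv$ is odd or zero. Both sides are also alternating in $u_1,\dots,u_k$. So it suffices to test \eqref{kill} on the following arguments $(u_0;u_1,\dots,u_k)$:
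\begin{equation}\label{types}
\begin{array}{ll}
k=2:&(x;y,z),\quad (z;x,y),\\[2pt]
k=3:&(x;y,z,z'),\quad (z;z',x,y),\quad (x;y,x',y').
\end{array}
\end{equation}

\begin{remark}
Proposition \ref{even} is contained in \cite[Propositions 4.1 and 5.1]{dBM}, where it is derived from the equation $u\lrcorner\nabla_u\alpha=0$. Sorting the components of \eqref{kill} by their degree in $\mv$, as we do here, is the method used for conformal Killing forms in \cite[Section 3]{dBMc}.
\end{remark}

\section{Invariant Killing $2$-forms}

In this section we identify the Killing $2$-forms with the skew-symmetric bi-invariant endomorphisms, and count the latter using Lemma \ref{schur}.

Even $2$-forms $\alpha$ correspond bijectively to skew-symmetric endomorphisms $A$ preserving $\mv$ and $\mz$, through
\[
\alpha(x,y)=\la Ax,y\ra,\qquad \alpha(z,z')=3\la Az,z'\ra .
\]
The next statement is a form of \cite[Theorem 3.1]{BDS}.

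\begin{pro}\label{k2}
The even form $\alpha$ is Killing if and only if $A$ is bi-invariant.
\end{pro}

\begin{proof}
By \eqref{nabla},
\begin{align*}
2(\nabla_x\alpha)(y,z)&=\la[x,Ay]-3A[x,y],z\ra,\\
2(\nabla_z\alpha)(x,y)&=-\la[x,Ay]+[Ax,y],z\ra .
\end{align*}
By \eqref{types}, $\alpha$ is Killing if and only if both expressions equal $\frac23\dd\alpha(x,y,z)=-2\la A[x,y],z\ra$. The first condition says that $[x,Ay]=A[x,y]$, that is, $A$ is bi-invariant. It implies the second.
\end{proof}

\begin{pro}\label{line}
If $\mn$ is irreducible, the space $E$ of skew-symmetric bi-invariant endomorphisms is either zero or spanned by a bi-invariant orthogonal complex structure.
\end{pro}

\begin{proof}
For $A,B\in E$, the endomorphism $AB+BA$ is symmetric and bi-invariant, hence scalar. Taking $A=B$, we see that every non-zero element of $E$ is a multiple of a complex structure, and in particular is invertible. Let $J\in E$ satisfy $J^2=-\Id$, let $B\in E$, and write $JB+BJ=2c\,\Id$. Since $JB[x,y]=[Bx,Jy]=BJ[x,y]$, we get $JB=c\,\Id$ on $[\mn,\mn]\neq0$. So $B+cJ\in E$ has a non-zero kernel, whence $B=-cJ$.
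\end{proof}

\begin{teo}\label{t2}
Let $(N,g)$ be a simply connected $2$-step nilpotent Lie group with a left-invariant Riemannian metric. Then $\K^2(N,g)=\bigoplus_{i=0}^q\K^2(N_i,g)$. For $i\ge1$, the space $\K^2(N_i,g)$ is a line if $\mn_i$ has a bi-invariant orthogonal complex structure, and is zero otherwise. Thus
\[
\dim\K^2(N,g)=\frac{d(d-1)}2+r_2,
\]
where $d=\dim N_0$ and $r_2$ is the number of factors $N_1,\dots,N_q$ with such a structure.
\end{teo}

\begin{proof}
A Killing $2$-form is even, and its endomorphism $A$ is bi-invariant by Proposition \ref{k2}. By Lemma \ref{schur}, $A$ preserves each $\mn_i$, so the form splits. The factor $N_0$ contributes $\Lambda^2\mn_0^*$. The other factors are described by Lemma \ref{schur} and Propositions \ref{k2} and \ref{line}.
\end{proof}

\begin{remark}
The argument of this section is a condensed version of known ones. Squaring $A$ to obtain a complex structure is the idea of \cite{AD} and \cite{dBM}, and the scalar statement in Lemma \ref{schur} is \cite[Lemma 4.6]{dBM}. The commutation of bi-invariant maps on $[\mn,\mn]$ is a classical property of the centroid, applied to this question in \cite[Section 3]{De}.
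\end{remark}

\section{Invariant Killing $3$-forms}

In this section we attach a symmetric bi-invariant endomorphism to each Killing $3$-form. Its eigenvalues determine the form outside the Euclidean factor, and the theorem follows.

Given an even $3$-form $\alpha$, define $\beta_z\in\so(\mv)$ by $\la\beta_zx,y\ra=\alpha(z,x,y)$, and put
\[
F(x,y,x',y')=\alpha([x,y],x',y')+\alpha([x,x'],y',y)+\alpha([x,y'],y,x').
\]

\begin{pro}\label{k3}
The even form $\alpha$ is Killing if and only if $F$ is alternating and, for all $x,y,z,z'$,
\begin{align}
\alpha(z,z',[x,y])&=2\la(\beta_zj_{z'}-\beta_{z'}j_z)x,y\ra,\label{e1}\\
\alpha(z,z',[x,y])&=2\la(j_z\beta_{z'}-\beta_{z'}j_z)x,y\ra.\label{e2}
\end{align}
\end{pro}

\begin{proof}
We go through the three cases in \eqref{types}. By \eqref{nabla},
\begin{align*}
2(\nabla_x\alpha)(y,z,z')&=-\alpha([x,y],z,z')+\alpha(y,j_zx,z')+\alpha(y,z,j_{z'}x)\\
&=-\alpha(z,z',[x,y])+\la(\beta_zj_{z'}-\beta_{z'}j_z)x,y\ra,\\
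2(\nabla_z\alpha)(z',x,y)&=\alpha(z',j_zx,y)+\alpha(z',x,j_zy)=\la(\beta_{z'}j_z-j_z\beta_{z'})x,y\ra .
\end{align*}
Equation \eqref{kill} requires both to equal $\frac12\dd\alpha(x,y,z,z')=-\frac12\alpha(z,z',[x,y])$, which gives \eqref{e1} and \eqref{e2}. Finally $2(\nabla_x\alpha)(y,x',y')=-F(x,y,x',y')$, so \eqref{kill} holds on $\mv$ exactly when $F$ is alternating.
\end{proof}

The next proposition is the main step.

\begin{pro}\label{key}
If $\alpha$ is a Killing $3$-form, there are $\lambda_1,\dots,\lambda_q\in\R$ such that, for $x\in\mv_i$ and all $y,z,z'$,
\begin{equation}\label{form}
\alpha(z,x,y)=\lambda_i\la z,[x,y]\ra,\qquad
\alpha(z,z',[x,y])=2\lambda_i\la[j_z,j_{z'}]x,y\ra .
\end{equation}
\end{pro}

\begin{proof}
The form $\alpha$ is even by Proposition \ref{even}. Subtracting \eqref{e2} from \eqref{e1} gives $\beta_zj_{z'}=j_z\beta_{z'}$, that is,
\begin{equation}\label{sym}
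\la\beta_zx,j_{z'}y\ra=\la j_zx,\beta_{z'}y\ra .
\end{equation}
If $\sum_aj_{z_a}x_a=0$, then \eqref{sym} makes $\sum_a\beta_{z_a}x_a$ orthogonal to every $j_{z'}y$, hence zero by \eqref{span}. The rule
\[
S(j_zx)=\beta_zx
\]
therefore defines an endomorphism $S$ of $\mv$, and \eqref{sym} says that $S$ is symmetric. Transposing $\beta_z=Sj_z$ gives $\beta_z=j_zS$. So every $j_z$ preserves the eigenspaces $V_\lambda$ of $S$, which means that $[V_\lambda,V_\mu]=0$ for $\lambda\ne\mu$.

Now take $x,y\in V_\lambda$ and $x',y'\in V_\mu$ with $\lambda\ne\mu$. Only the first term of $F$ survives, and
\[
F(x,y,x',y')=\mu\la[x,y],[x',y']\ra,\qquad F(x',y',x,y)=\lambda\la[x,y],[x',y']\ra .
\]
These are equal because $F$ is alternating. Hence $[V_\lambda,V_\lambda]\perp[V_\mu,V_\mu]$, and
\[
\mn=\mn_0\oplus\mv\oplus[\mv,\mv]=\mn_0\oplus\bigoplus_\lambda\big(V_\lambda\oplus[V_\lambda,V_\lambda]\big)
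\]
is an orthogonal sum of ideals. Extend $S$ by $0$ on $\mn_0$ and by $\lambda$ on $[V_\lambda,V_\lambda]$. The extension is symmetric and bi-invariant, so by Lemma \ref{schur} it is a scalar $\lambda_i$ on $\mn_i$ for each $i\ge1$. Thus $\beta_z=\lambda_ij_z$ on $\mv_i$. This is the first formula in \eqref{form}, and \eqref{e1} then gives the second.
\end{proof}

It remains to decide on which factors $\lambda_i$ can be non-zero. Recall that a Riemannian manifold is \emph{naturally reductive} if it has a transitive Lie group of isometries with a reductive decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak m$ for which $\la[\cdot,\cdot]_{\mathfrak m},\cdot\ra$ is alternating on $\mathfrak m$.

\begin{teo}[Gordon \cite{Go}; see also \cite{La}]\label{gordon}
Suppose that $(N,g)$ has no Euclidean factor, so that $j:\mz\to\so(\mv)$ is injective. Then $(N,g)$ is naturally reductive if and only if $j(\mz)$ is a subalgebra of $\so(\mv)$ and $z'\mapsto j^{-1}[j_z,j_{z'}]$ is skew-symmetric for each $z$.
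\end{teo}

These two conditions say precisely that there is a form $\gamma\in\Lambda^3\mz^*$ with
\begin{equation}\label{nr}
\gamma(z,z',[x,y])=\la[j_z,j_{z'}]x,y\ra\qquad\text{for all }x,y,z,z'.
\end{equation}
Indeed, if $c(z,z')\in\mz$ is the vector dual to $\gamma(z,z',\cdot)$, then \eqref{nr} reads $j_{c(z,z')}=[j_z,j_{z'}]$.

\begin{teo}\label{t3}
Let $(N,g)$ be a simply connected $2$-step nilpotent Lie group with a left-invariant Riemannian metric. Then $\K^3(N,g)=\bigoplus_{i=0}^q\K^3(N_i,g)$. For $i\ge1$, the space $\K^3(N_i,g)$ is a line if $N_i$ is naturally reductive, and is zero otherwise. Thus
\[
\dim\K^3(N,g)=\frac{d(d-1)(d-2)}6+r_3,
\]
where $d=\dim N_0$ and $r_3$ is the number of naturally reductive factors among $N_1,\dots,N_q$.
\end{teo}

\begin{proof}
Let $\alpha$ be a Killing $3$-form, and suppose it is non-zero on three vectors, each taken from some $\mv_l$ or $\mz_l$. We claim that they lie in a single factor. Since $\alpha$ is even, either two of them lie in $\mv$ or none does. In the first case the claim follows from the first formula in \eqref{form}. In the second case, either all three lie in $\mn_0$, or one lies in $\mz_i=[\mv_i,\mv_i]$ with $i\ge1$, and then the second formula forces the other two into $\mz_i$. Hence $\alpha\in\bigoplus_i\Lambda^3\mn_i^*$, which proves the splitting. The factor $N_0$ contributes $\Lambda^3\mn_0^*$.

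We may now assume $N=N_1$. Since $\mz=[\mv,\mv]$, \eqref{form} shows that the linear map $\alpha\mapsto\lambda_1$ is injective, so $\dim\K^3(N,g)\le1$. If $\alpha\ne0$, then $\gamma=\frac1{2\lambda_1}\alpha|_\mz$ satisfies \eqref{nr}, and $N$ is naturally reductive.

Conversely, given $\gamma$ as in \eqref{nr}, let $\alpha\neq0$ be the even form with $\beta_z=j_z$ and $\alpha|_\mz=2\gamma$. Both \eqref{e1} and \eqref{e2} reduce to \eqref{nr}. The tensor $F$ is alternating in its last three arguments, and
\[
F(x,x,x',y')=\la[x,x'],[y',x]\ra+\la[x,y'],[x,x']\ra=0 .
\]
So $F$ is alternating, and $\alpha$ is Killing by Proposition \ref{k3}.
\end{proof}

\begin{remark}
The sum of \eqref{e1} and \eqref{e2} is the first equation of \cite[Proposition 5.2]{dBM}, and \eqref{e2} is a case of \cite[Proposition 4.4]{dBMh}. The simplification comes from taking their difference. In \cite{dBM} one first removes the flat factor, and then solves the condition on $F$ by a trace computation and the inversion of a Gram matrix. This gives $\beta_z=j_{Bz}$ for a symmetric endomorphism $B$ of $\mz$, which is analysed separately for products and for irreducible algebras. Here \eqref{sym} gives an endomorphism of $\mv$ directly, by the argument of Cartan's lemma, with no assumption on $j$ or on the factors. The condition on $F$ is then needed only on eigenvectors. Building ideals out of eigenspaces is an idea we take from \cite{AD} and \cite[Lemmas 4.6 and 5.7]{dBM}.
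\end{remark}

\begin{thebibliography}{99}

\bibitem{AD}
A.~Andrada and I.~Dotti.
\newblock Killing-Yano $2$-forms on $2$-step nilpotent Lie groups.
\newblock arXiv:1907.03662.

\bibitem{BDS}
M.L.~Barberis, I.~Dotti, and O.~Santill\'an.
\newblock The Killing-Yano equation on Lie groups.
\newblock {\em Classical Quantum Gravity}, 29(6), 2012.

\bibitem{dBMs}
V.~del Barco and A.~Moroianu.
\newblock Symmetric Killing tensors on nilmanifolds.
\newblock {\em Bull. Soc. Math. France}, 148, 2020. arXiv:1811.09187.

\bibitem{dBM}
V.~del Barco and A.~Moroianu.
\newblock Killing forms on $2$-step nilmanifolds.
\newblock {\em J. Geom. Anal.}, 31, 2021. arXiv:1907.04562.

\bibitem{dBMh}
V.~del Barco and A.~Moroianu.
\newblock Higher degree Killing forms on $2$-step nilmanifolds.
\newblock arXiv:2002.01208.

\bibitem{dBMc}
V.~del Barco and A.~Moroianu.
\newblock Conformal Killing forms on $2$-step nilpotent Riemannian Lie groups.
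\newblock arXiv:2101.08622.

\bibitem{De}
J.~Der\'e.
\newblock Orthogonal bi-invariant complex structures on metric Lie algebras.
\newblock arXiv:2007.09040.

\bibitem{Eb}
P.~Eberlein.
\newblock Geometry of $2$-step nilpotent groups with a left invariant metric.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 27(5):611--660, 1994.

\bibitem{Go}
C.~Gordon.
\newblock Naturally reductive homogeneous Riemannian manifolds.
\newblock {\em Canad. J. Math.}, 37:467--487, 1985.

\bibitem{KN}
S.~Kobayashi and K.~Nomizu.
\newblock {\em Foundations of Differential Geometry}, Vol.~I.
\newblock Interscience, 1963.

\bibitem{La}
J.~Lauret.
\newblock Homogeneous nilmanifolds attached to representations of compact Lie groups.
\newblock {\em Manuscripta Math.}, 99:287--309, 1999.

\bibitem{Se}
U.~Semmelmann.
\newblock Conformal Killing forms on Riemannian manifolds.
\newblock {\em Math. Z.}, 245:503--527, 2003.

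\bibitem{Ya}
K.~Yano.
\newblock Some remarks on tensor fields and curvature.
\newblock {\em Ann. of Math. (2)}, 55:328--347, 1952.

\end{thebibliography}

\end{document}
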